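\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\supp}{supp}
\newcommand{\step}[1]{\par\medskip\noindent\textsc{#1. }}

\begin{document}

\title[Relaxation of non-Newtonian two-phase thin films]{Non-Newtonian two-phase thin-film problem: Well-posedness in the energy space, global weak solutions, and relaxation to the flat film}
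\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the degenerate fourth-order system that governs a thin film of an Ellis fluid resting on a thin Newtonian film, for every flow-behaviour exponent $p>1$. Positive initial heights in $H^1$ generate a unique classical solution, which exists until a layer ruptures, and non-negative initial heights generate a global weak solution. Below an explicit and optimal energy level, every weak solution converges to the flat film at the optimal exponential rate. By means of a new entropy estimate we then treat positive data of any size. The weak solutions we construct become classical and converge at the same rate, even if single layers rupture on the way, unless the total height of the two layers comes arbitrarily close to zero. This last possibility is excluded below a second, larger explicit energy level.
\end{abstract}

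\maketitle

\section{Introduction}

\subsection*{Aim of the paper}
This paper deals with the well-posedness and the long-time dynamics of two thin liquid layers on a solid substrate. A Newtonian layer of height $f$ carries a layer of height $g$ which consists of a shear-thinning Ellis fluid, and the motion is caused by surface tension alone. In the lubrication regime, \textsc{Assenmacher}, \textsc{Bruell} and \textsc{Lienstromberg} \cite{ABL} derived for $u=(f,g)$ the problem
\begin{equation}\tag{P}\label{P}
\begin{cases}
f_t+\Bigl(ms^+\bigl(\frac{f^3}{3}+\frac{f^2g}{2}\bigr)h_{xxx}+\frac{s^-}{3}f^3f_{xxx}\Bigr)_x=0,\\[1ex]
g_t+\Bigl(\bigl(\frac{ms^+}{2}f^2g+ms^+fg^2+\frac{s^+}{3\mu_0^+}g^3\bigr)h_{xxx}+\frac{s^-}{2}f^2gf_{xxx}+C_pg^{p+2}\Phi(h_{xxx})\Bigr)_x=0,\\[1ex]
u_x=u_{xxx}=0\ \text{ on }\partial\Omega,\qquad u(0)=u_0=(f_0,g_0).
\end{cases}
\end{equation}
Here $\Omega=(0,L)$, the function $h=f+g$ is the total height, and $\Phi(z)=|z|^{p-1}z$ with the flow-behaviour exponent $p>1$. The material constants $m,s^\pm,\mu_0^+,C_p$ are positive. The flow conserves the mean value $u_*=(f_*,g_*)$ and dissipates the energy
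\[
E(u)=\frac12\int_\Omega s^-f_x^2+ms^+h_x^2\,dx .
\]

Three results are proved in \cite{ABL}. Positive data in $H^\alpha$, $\alpha>7/2$, which satisfy the boundary conditions generate a unique local strong solution. If its lifetime is finite, then a layer ruptures or a norm of order larger than $7/2$ blows up. Finally, if $p\ge2$, data that are sufficiently close to $u_*$ in $H^4$ converge to $u_*$ exponentially. Stability for $1<p<2$ is left open there, although this range contains most polymeric fluids, cf.\ \cite{JLN}.

All our results hold for every $p>1$. We first show that \eqref{P} is well-posed for positive data in the energy space $H^1$, that the solution is classical for positive times, and that rupture is the only way in which it can end (Theorems \ref{thm:local}, \ref{thm:unique} and \ref{thm:max}). All non-negative data in $H^1$ admit a global weak solution (Theorem \ref{thm:weak}). The long-time behaviour is described in terms of the two energy levels
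\begin{equation}\label{eq:levels}
E_1=\frac{3s^-}{2L}\min\Bigl\{f_*^2,\ \frac{ms^+}{s^-+ms^+}\,g_*^2\Bigr\}
\quad<\quad
E_2=\frac{3}{2L}\bigl(s^-f_*^2+ms^+(f_*+g_*)^2\bigr).
\end{equation}
If $E(u_0)<E_1$, the solution is global and converges to $u_*$ in $C^4$ at the rate of the linearised problem. Neither the level nor the rate can be improved (Theorem \ref{thm:low}). The stability theorem of \cite{ABL} extends to all $p>1$ as well (Corollary \ref{cor:H4}).

Our main result, Theorem \ref{thm:main}, concerns positive data of arbitrary size. For the weak solutions we construct,
\begin{center}
\emph{either $\ \inf_{t,x}(f+g)=0$, or $u$ is eventually positive and converges exponentially to $u_*$.}
\end{center}
The second alternative always holds if $E(u_0)<E_2$. Thus the rupture of one layer does not prevent relaxation. Observe that $E_1$ tends to zero when one of the layers becomes thin, whereas $E_2$ does not. We expect that all positive data relax, but we do not prove this. The case that remains is the simultaneous degeneration of both layers at the same place, see Remark \ref{rem:open}.

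\subsection*{Rupture of two-phase thin films}
From the level $E_1$ on, the energy no longer keeps the layers positive, and there are stationary weak solutions in which one layer forms a droplet with non-zero contact angle. The energy dissipation vanishes at these states, so a second functional is needed to keep solutions away from them. For a single Newtonian layer this is the task of the entropies. For \eqref{P}, differentiating an entropy of $g$ produces the Ellis term, which has no sign. We therefore use a logarithmic entropy of $f$ alone. Its production is indefinite because of the coupling. However, where the lower layer is thick, the upper one slips on it and has quadratic instead of cubic mobility. For this reason the term that is needed to complete the entropy production to a coercive expression is controlled by the energy dissipation.

\subsection*{Related results}
For the equation $h_t+(h^nh_{xxx})_x=0$, non-negative weak solutions were constructed by \textsc{Bernis} and \textsc{Friedman} \cite{BF}. Their convergence to the flat film was deduced from entropy estimates by \textsc{Beretta}, \textsc{Bertsch} and \textsc{Dal Passo} \cite{BBD} and by \textsc{Bertozzi} and \textsc{Pugh} \cite{BP}. The concave weights in Section \ref{sec:entropy} come from this theory. Positivity is known to be preserved for $n\ge7/2$, and \textsc{Hilder} and \textsc{Jansen} \cite{HJ} recently proved finite-time rupture for $0<n<1$. The exponents $n=2$ and $n=3$ that appear in \eqref{P} are undecided.

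For one non-Newtonian layer, \textsc{Ansini} and \textsc{Giacomelli} \cite{AG} constructed global weak solutions in the power-law case, and \textsc{Lienstromberg} and \textsc{M\"uller} \cite{LM} local strong solutions in the Ellis case. \textsc{Jansen}, \textsc{Lienstromberg} and \textsc{Nik} \cite{JLN} proved that a flat Ellis film is exponentially stable in $H^1$ for all $p>1$. Their comparison of dissipation and energy is the starting point of the proof of Theorem \ref{thm:low}. A low-energy condition also guarantees the lift-off of a power-law film in the work of \textsc{Gladbach}, \textsc{Jansen} and \textsc{Lienstromberg} \cite{GJL}.

For two Newtonian layers, global weak solutions are due to \textsc{Escher} and \textsc{Matioc} \cite{EM} and to \textsc{Jachalski}, \textsc{Kitavtsev} and \textsc{Taranets} \cite{JKT}. In both papers the flux of the lower fluid contains an unidentified weak limit on the set $\{g=0<f\}$. For our approximation this limit is shown to vanish (Lemma \ref{lem:b}). The entropies in \cite{JKT} stay bounded as a height tends to zero and serve to prove non-negativity. \textsc{Bruell} and \textsc{Granero-Belinch\'on} \cite{BG} obtained convergence under a smallness condition in the Wiener algebra. We know of no earlier convergence result that allows a layer to rupture, for \eqref{P} or for its Newtonian version.

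\subsection*{Outline of the paper}
Section \ref{sec:model} records the structure of the model. Classical solutions are constructed in Section \ref{sec:local}, and their uniqueness is the subject of Section \ref{sec:unique}. In Section \ref{sec:weak} we construct global weak solutions. Section \ref{sec:long} contains the results on the long-time behaviour. Four elementary lemmas are collected in the appendix.

\section{The model and its energy}\label{sec:model}

\subsection{Structure of the system}
We extend $u$ to an even function on $\T=\R/2L\mathbb{Z}$. This identifies $H^1(\Omega)$ with the even functions in $H^1(\T)$, and the functions in $C^4(\bar\Omega)$ that satisfy the boundary conditions with the even functions in $C^4(\T)$. Function spaces refer to $\T$, and all solutions are even in $x$. We write $\int$ for $\frac12\int_\T dx$ and $\iint$ for the corresponding space-time integral. The mean value of a function $v$ is denoted by $v_*$. The positive constants $c,C$ may always depend on $L$, $p$ and the material constants. We put
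\[
s=s^-,\quad \sigma=ms^+,\quad \rho=\frac{\sigma}{s+\sigma},\quad \nu=\frac{1}{3m\mu_0^+},\quad c_p=\frac{C_p}{\sigma^p},\quad r=\frac{p+1}{p}\in(1,2),\quad
S=\begin{pmatrix}s+\sigma&\sigma\\ \sigma&\sigma\end{pmatrix}.
\]
With $k=sf+\sigma h$ we have $Su=(k,\sigma h)$ and
\begin{equation}\label{eq:S}
|u|_S^2:=u\cdot Su=sf^2+\sigma h^2=s\rho g^2+\frac{k^2}{s+\sigma},\qquad E(u)=\frac12\int|u_x|_S^2 .
\end{equation}
The negative pressure gradients $\xi=(P,Q):=Su_{xxx}=(k_{xxx},\sigma h_{xxx})$ satisfy
\begin{equation}\label{eq:PQ}
P=sf_{xxx}+Q,\qquad Q=s\rho g_{xxx}+\rho P .
\end{equation}
With $e_2=(0,1)$, the equations in \eqref{P} become
\begin{equation}\label{eq:system}
u_t+J(u,\xi)_x=0,\qquad J(u,\xi)=M(u)\xi+c_pg^{p+2}\Phi(Q)e_2,\qquad
M(u)=\begin{pmatrix}\frac13f^3&\frac12f^2g\\[.5ex] \frac12f^2g&fg^2+\nu g^3\end{pmatrix}.
\end{equation}
In terms of the stresses $a=fP$, $b=gQ$ and the function $\psi(b)=\nu b+c_p\Phi(b)$, the flux and the dissipation density $d=J\cdot\xi$ are
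\begin{gather}
J_1=f^2\Bigl(\frac a3+\frac b2\Bigr),\qquad J_2=fg\Bigl(\frac a2+b\Bigr)+g^2\psi(b),\label{eq:J}\\
d=f\Bigl(\frac{a^2}{3}+ab+b^2\Bigr)+gb\psi(b)\ \ge\ c\bigl(fa^2+(f+g)b^2+g|b|^{p+1}\bigr).\label{eq:d}
\end{gather}
We set $D=\int d$. If $f,g\ge0$ stay in a bounded set, then \eqref{eq:d} implies
\begin{equation}\label{eq:flux}
f\,(|a|+|b|)\le C(fd)^{1/2},\qquad g|\psi(b)|\le C\bigl(d^{1/2}+d^{1/r}\bigr).
\end{equation}

\subsection{Notions of solution}
A solution on $[0,T)$ is called \emph{classical} if it satisfies the equations pointwise for $t>0$ and belongs to
\[
C\bigl([0,T);H^1\bigr)\cap C\bigl((0,T);C^4\bigr)\cap C^1\bigl((0,T);C^0\bigr).
\]
Positivity is understood componentwise, and sets like $\{f>0\}$ are subsets of $(0,\infty)\times\T$.

\begin{definition}\label{def:weak}
A continuous function $u\ge0$ on $[0,\infty)\times\T$ with $u(0)=u_0$ and $u(t)\in H^1$ for all $t$ is a \emph{weak solution} of \eqref{P} if the following holds.
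\begin{itemize}
\item[(i)] $P\in L_{2,\loc}(\{f>0\})$ and $Q\in L_{2,\loc}(\{g>0\})$. We put $a=0$ on $\{f=0\}$ and $b=0$ on $\{g=0\}$, and define $J$ and $d$ by \eqref{eq:J} and \eqref{eq:d}.
\item[(ii)] $E(u(t))+\int_0^tD\,d\tau\le E(u_0)$ for all $t\ge0$.
\item[(iii)] $u_t+J_x=0$ in the sense of distributions on $(0,\infty)\times\T$.
\end{itemize}
\end{definition}

The flux is locally integrable by \eqref{eq:flux}, and weak solutions conserve $u_*$.

\subsection{The two energy levels}

\begin{lemma}\label{lem:levels}
Every even $u\in H^1$ satisfies $|u(x)-u_*|_S^2\le\frac{2L}{3}E(u)$. If $f_*,g_*>0$, then
\[
\frac{|f-f_*|}{f_*},\ \frac{|g-g_*|}{g_*}\le\sqrt{\frac{E(u)}{E_1}},
\qquad\text{and for $u\ge0$}\qquad
h\ge\frac{|u_*|_S}{\sqrt{s+\sigma}}\biggl(1-\sqrt{\frac{E(u)}{E_2}}\biggr).
\]
\end{lemma}

\begin{proof}
For $x\in\bar\Omega$ we have $u(x)-u_*=\int_0^x\frac yL\,u_x(y)\,dy+\int_x^L(\frac yL-1)u_x(y)\,dy$. The squared $L_2$-norm of the kernel is $(x^3+(L-x)^3)/(3L^2)\le L/3$, which gives the first claim. The others follow from \eqref{eq:S}, since $E_1=\frac{3}{2L}\min\{sf_*^2,s\rho g_*^2\}$, $E_2=\frac3{2L}|u_*|_S^2$, and $|u|_S\le\sqrt{s+\sigma}\,h$ for $u\ge0$.
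\end{proof}

\section{Local existence of classical solutions}\label{sec:local}

For $p<2$ the coefficients of \eqref{P} in non-divergence form are only H\"older continuous. The flux, however, is of class $C^1$ and monotone in $\xi$. We therefore keep the divergence form, estimate $u_t$, and recover the spatial regularity from the equation.

By a \emph{non-degenerate flux} we mean a map
\[
K(u,\xi)=N(u)\xi+\gamma(u)\Phi(Q)e_2,\qquad u\in\R^2,\quad \xi=(P,Q)\in\R^2,
\]
where the symmetric matrix $N$ and the scalar $\gamma$ are bounded $C^1$-functions with bounded derivatives, and $N\ge c_0\,\mathrm{Id}$, $\gamma\ge c_0$ for some $c_0>0$. Then
\[
K=\partial_\xi\Psi\quad\text{with}\quad\Psi(u,\xi)=\frac12\,\xi\cdot N(u)\xi+\frac{\gamma(u)}{p+1}|Q|^{p+1},\qquad \Psi\le K\cdot\xi,\qquad|\partial_u\Psi|\le C\Psi .
\]
Given a compact subset of $(0,\infty)^2$, a smooth truncation of $f$ and $g$ turns $J$ into a non-degenerate flux that agrees with $J$ for $u$ in this set.

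\begin{proposition}\label{prop:nondeg}
Let $K$ be a non-degenerate flux, $\eps\in[0,1]$ and $u_0\in H^1$. Then the problem
\begin{equation}\label{eq:nondeg}
u_t+K(u,Su_{xxx})_x=\eps u_{xx},\qquad u(0)=u_0,
\end{equation}
has a classical solution on $[0,\infty)$. It conserves $u_*$ and satisfies
\begin{equation}\label{eq:energy}
E(u(t))+\int_0^t\!\!\int\bigl(K\cdot\xi+\eps|u_{xx}|_S^2\bigr)\,d\tau=E(u_0).
\end{equation}
If $\eps=0$, then, with $C$ depending on $K$ and on an upper bound for $E(u_0)$,
\begin{equation}\label{eq:smoothing}
\|u(1)-u_*\|_{C^4}+\|u_t(1)\|_{H^1}\le CE(u_0)^{1/2}.
\end{equation}
\end{proposition}

\begin{proof}
\textsc{Galerkin approximation. }
Let $\Pi_n$ be the $L_2$-projection onto the $\R^2$-valued cosine polynomials of degree at most $n$. We solve the ordinary differential equation $u_t=-\Pi_nK_x+\eps u_{xx}$ with $u(0)=\Pi_nu_0$, whose right-hand side is of class $C^1$. The mean value is conserved. The range of $\Pi_n$ is invariant under $S$ and $\partial_x^2$, so we may test with $Su_{xx}$ and obtain \eqref{eq:energy} with $\Pi_nu_0$ in place of $u_0$. Hence the solution is global, and
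\[
Y(t)=\int\Psi(u,\xi)+\frac\eps2|u_{xx}|_S^2\qquad\text{satisfies}\qquad\int_0^\infty Y\,dt\le E(u_0).
\]
Since $u_t$ has mean zero, $\|u_t\|_\infty^2\le CE(u_t)$. Testing with $Su_{xxt}$ therefore gives
\[
Y'=\int(-K_x+\eps u_{xx})\cdot Su_{xxt}+\int\partial_u\Psi\cdot u_t\le-2E(u_t)+CYE(u_t)^{1/2}\le-E(u_t)+CY^2 .
\]
Thus $Z(t)=tY(t)+\int_0^t\tau E(u_t(\tau))\,d\tau$ satisfies $Z'\le Y+CYZ$, and Gronwall's lemma yields $Z\le CE(u_0)$.

Next let $v=u(\cdot+\tau)-u$ with $\tau>0$. Testing the equation for $v$ with $Sv_{xx}$ and using Lemma \ref{lem:mono}, we get $\frac{d}{dt}E(v)\le C\|v\|_\infty^2Y\le CYE(v)$. We apply Gronwall's lemma, divide by $\tau^2$ and let $\tau\to0$. This shows that $E(u_t(t))\le CE(u_t(t'))$ for $t'\le t$. Together with the bound for $Z$ we obtain
\begin{equation}\label{eq:apriori}
tY(t)+t^2E(u_t(t))\le CE(u_0),\qquad t>0 .
\end{equation}

\step{Passage to the limit}
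We use the monotonicity method, cf.\ \cite{Sh}. Denote the Galerkin solutions by $u^n$ and their fluxes by $K^n$. By Lemma \ref{lem:compact}, a subsequence converges locally uniformly on $[0,\infty)\times\T$ to a function $u$ with $u(0)=u_0$ and $E(u(t))\le E(u_0)$. Let $I\subset(0,\infty)$ be a compact interval. By \eqref{eq:apriori}, $(u^n)$ is bounded in $L_\infty(I;H^3)$ and $(u^n_t)$ in $L_\infty(I;H^1)$. Hence $u^n\to u$ in $C(I;H^2)$, and we may assume that on $I\times\T$
\[
u^n_t\rightharpoonup u_t\ \text{ in }L_2,\qquad \xi^n\rightharpoonup\xi\ \text{ in }L_2\times L_{p+1},\qquad K^n\rightharpoonup\bar K\ \text{ in }L_2\times L_r .
\]
Then $u_t+\bar K_x=\eps u_{xx}$ and
\[
\iint K^n\cdot\xi^n=\iint(u_t^n-\eps u^n_{xx})\cdot Su^n_{xx}\longrightarrow\iint(u_t-\eps u_{xx})\cdot Su_{xx}=\iint\bar K\cdot\xi .
\]
Consequently $\iint(K^n-K(u,\xi))\cdot(\xi^n-\xi)\to0$. Lemma \ref{lem:mono} gives $\xi^n\to\xi$ in $L_2$, so that $\bar K=K(u,\xi)$.

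\step{Regularity}
The function $\bar K$ is odd in $x$ and $\bar K_x=\eps u_{xx}-u_t$, whence $\bar K\in L_\infty(I;H^2)$. As $\partial_\xi K\ge c_0\,\mathrm{Id}$, the map $K(u,\cdot)$ is invertible, and $\xi=\Xi(u,\bar K)$ with a function $\Xi\in C^1(\R^4;\R^2)$. It follows that $u$ is bounded in $W^4_\infty$ on $I$, and by interpolation $u\in C(I;C^3)$. Thus $\bar K\in C(I;C^0)$, and a second interpolation gives $\bar K\in C(I;C^1)$. Therefore $\xi\in C(I;C^1)$ and $u_t\in C(I;C^0)$.

As $t\to0$, we have $u(t)\rightharpoonup u_0$ in $H^1$ and $E(u(t))\le E(u_0)$, so the convergence is strong. Hence $u$ is classical, and \eqref{eq:energy} follows by testing with $Su_{xx}$. Finally, $\bar K=K(u,\xi)$ and its derivative with respect to $x$ give
\begin{equation}\label{eq:invert}
c_0|\xi|\le|\bar K|,\qquad c_0|\xi_x|\le|\bar K_x|+C\bigl(|\xi|+|Q|^p\bigr)|u_x| .
\end{equation}
For $\eps=0$, estimate \eqref{eq:apriori} yields $\|\bar K(1)\|_{C^1}\le C\|u_t(1)\|_{H^1}\le CE(u_0)^{1/2}$. Now \eqref{eq:smoothing} follows from \eqref{eq:invert}.
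\end{proof}

\begin{theorem}[Local classical solutions]\label{thm:local}
For every $u_0\in H^1(\Omega)^2$ that is positive on $\bar\Omega$ there are $T>0$ and a positive classical solution of \eqref{P} on $[0,T)$. It satisfies $E(u(t))+\int_0^tD\,d\tau=E(u_0)$.
\end{theorem}

\begin{proof}
Apply Proposition \ref{prop:nondeg} with $\eps=0$ and a flux that agrees with $J$ on a neighbourhood of the range of $u_0$. By continuity, the solution stays in this neighbourhood for a positive time.
\end{proof}

\section{Uniqueness of positive solutions}\label{sec:unique}

Following \cite{LM,ABL}, we estimate the energy of the difference of two solutions. Thanks to Lemma \ref{lem:mono}, the only information needed on the solutions is that their dissipation is finite.

A \emph{positive solution of finite dissipation} on $[0,T]$ is a distributional solution $u\in L_\infty(0,T;H^1)$ of \eqref{eq:system} that is continuous and positive on $[0,T]\times\T$ and satisfies $(P,Q)\in L_2\times L_{p+1}$ there. Classical and weak solutions belong to this class on every compact time interval on which they are positive.

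\begin{theorem}[Uniqueness]\label{thm:unique}
Two positive solutions $u,\tilde u$ of finite dissipation on $[0,T]$ satisfy
\[
\|u(t)-\tilde u(t)\|_{H^1}\le C\|u(0)-\tilde u(0)\|_{H^1},\qquad t\in[0,T].
\]
The constant depends only on positive lower and upper bounds for $u,\tilde u$ and on $\int_0^T\tilde D\,dt$, where $\tilde D$ is the dissipation of $\tilde u$.
\end{theorem}

\begin{proof}
We recall the following fact \cite[Proposition III.1.2]{Sh}. Let $V\subset H\subset V'$ be a Gelfand triple with $V$ reflexive and separable, and let $1<q<\infty$. If $z\in L_q(0,T;V)$ and $z_t\in L_{q'}(0,T;V')$, then $z\in C([0,T];H)$, and $\|z\|_H^2$ is absolutely continuous with derivative $2\langle z_t,z\rangle$.

We have $f_{xxx},J_1\in L_2$, $h_{xxx}\in L_{p+1}$ and $J_1+J_2\in L_r$, and likewise for $\tilde u$. Hence the fact applies, with $H=L_2$, to $(f-\tilde f)_x$ for $V=H^2$, $q=2$, and to $(h-\tilde h)_x$ for $V=W^2_{p+1}$, $q=p+1$. For $v=u-\tilde u$ we obtain from Lemma \ref{lem:mono}
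\[
\frac{d}{dt}E(v)=-\int\bigl(J(u,\xi)-J(\tilde u,\tilde\xi)\bigr)\cdot(\xi-\tilde\xi)\le C\tilde D\,\|v\|_\infty^2\le C\tilde D\,\bigl(E(v)+|v_*|^2\bigr).
\]
Since $v_*$ is constant in time, Gronwall's lemma completes the proof.
\end{proof}

\section{Global existence of weak solutions}\label{sec:weak}

\subsection{Positive approximations}\label{sec:approx}
Let $u_0\in H^1$ be non-negative and $\eps\in(0,1)$, and put $u_0^\eps=(f_0+2\eps^2,g_0+2\eps^2)$. By Lemma \ref{lem:levels} there is $R\ge3$, depending only on $u_*$ and $E(u_0)$, such that $|f|,|g|\le R$ whenever $u$ has the mean value of $u_0^\eps$ and $E(u)\le E(u_0)$. Fix $\zeta\in C^\infty(\R;[0,1])$ with $\zeta=0$ on $(-\infty,2]$ and $\zeta=1$ on $[3,\infty)$. Let $\chi\ge0$ be a smooth function that is constant for large arguments and satisfies $\chi(z)=z\,\zeta(z/\eps^2)$ for $z\le R$.

For $\delta>0$ we solve \eqref{eq:nondeg} with initial value $u_0^\eps$ and the non-degenerate flux
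\[
K(u,\xi)=J(U,\xi)+\delta\bigl(\xi+\Phi(Q)e_2\bigr),\qquad U=(F,G)=(\chi(f),\chi(g)).
\]
For these solutions, $a=FP$, $b=GQ$, $J$ and $d$ are always formed with $U$ in place of $u$. By \eqref{eq:energy},
\begin{equation}\label{eq:Deps}
E(u(t))+\int_0^tD^\eps\,d\tau=E(u_0),\qquad D^\eps=\int d+\delta\bigl(|\xi|^2+|Q|^{p+1}\bigr)+\eps|u_{xx}|_S^2 .
\end{equation}
In view of \eqref{eq:flux}, we have on bounded time intervals, uniformly in $\eps$ and $\delta\le1$,
\begin{equation}\label{eq:bounds}
\|J\|_{L_2\times L_r}\le C,\qquad\|K-J\|_{L_2\times L_r}\le C\delta^{1/(p+1)},\qquad\iint|u_{xx}|^2\le\frac C\eps .
\end{equation}

\begin{lemma}\label{lem:pos}
For each $\eps$ there is $\delta\in(0,\eps^8]$ such that $f,g\ge\eps^2$ on $[0,1/\eps]\times\T$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:compact}, the solutions converge locally uniformly along a sequence $\delta\to0$ to a limit $(\hat f,\hat g)$. On compact subsets of the open set $\{\hat f<2\eps^2\}$ we eventually have $F=0$ and hence $J_1=0$. Therefore $\hat f_t=\eps\hat f_{xx}$ in this set. Since $\hat f$ is continuous and $\hat f(0)\ge2\eps^2$, the maximum principle shows that the set is empty. In the same way $\hat g\ge2\eps^2$, and the claim follows from the uniform convergence.
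\end{proof}

We fix such a $\delta=\delta(\eps)$ and denote the solution by $u^\eps$. By Lemma \ref{lem:compact} there are sequences $\eps_n\to0$ for which $u_n=u^{\eps_n}$ converges locally uniformly on $[0,\infty)\times\T$. We call every limit $u$ of this kind a \emph{limit solution}. It is non-negative and satisfies $u(0)=u_0$.

\begin{theorem}[Global weak solutions]\label{thm:weak}
Let $u_0\in H^1(\Omega)^2$ be non-negative. Then every limit solution is a weak solution of \eqref{P}.
\end{theorem}

\subsection{Identification of the flux}
By \eqref{eq:d} and \eqref{eq:Deps} we may assume that
\begin{equation}\label{eq:weaklim}
P_n\rightharpoonup P,\quad b_n\rightharpoonup\bar b\quad\text{in }L_{2,\loc}(\{f>0\}),\qquad\quad Q_n\rightharpoonup Q\quad\text{in }L_{p+1,\loc}(\{g>0\}).
\end{equation}
Clearly $\bar b=gQ$ where $f$ and $g$ are both positive. It remains to determine $\bar b$ where $g=0$, and to pass to the limit in the Ellis term.

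\begin{lemma}\label{lem:b}
We have $\bar b=0$ almost everywhere on $\{g=0<f\}$.
\end{lemma}

\begin{proof}
Let $\phi\in C_c^\infty(\{f>0\})$, let $n$ be large, and write $v=g_n$ and $\eps=\eps_n$. By \eqref{eq:PQ},
\begin{equation}\label{eq:bn}
s\rho\,\chi(v)v_{xxx}=b_n-\rho G_nP_n,
\end{equation}
which is bounded in $L_2(\supp\phi)$. Lemma \ref{lem:hardy} with $\beta(z)=z-\chi(z)$ and \eqref{eq:bounds} give
\[
\Bigl|\iint\phi^2\beta(v)v_xv_{xxx}\Bigr|=\Bigl|\iint\bigl(\phi^2\beta(v)v_x\bigr)_xv_{xx}\Bigr|\le C\eps^2\iint v_{xx}^2\le C\eps .
\]
Hence the left-hand side of the identity
\[
\iint\phi^2vv_xv_{xxx}=-\iint\phi^2vv_{xx}^2-\frac53\iint(\phi^2)_x\,vv_xv_{xx}-\frac13\iint(\phi^2)_{xx}\,vv_x^2
\]
is bounded. Young's inequality and the energy bound yield $\iint\phi^2vv_{xx}^2\le C$. For $\ell>0$ we have $\min\{v,\ell\}\le\sqrt{\ell v}$, and therefore
\begin{equation}\label{eq:small}
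\iint_{\{v<\ell\}}\phi^2v|v_{xx}|\le C\sqrt\ell,\qquad
\iint_{\{v<\ell\}}\phi^2v_x^2=-\iint\min\{v,\ell\}\,(\phi^2v_x)_x\le C\sqrt\ell .
\end{equation}
Now consider
\[
\Theta_n=\chi(v)v_{xx}-\tfrac12\chi'(v)v_x^2,\qquad\partial_x\Theta_n=\chi(v)v_{xxx}-\tfrac12\chi''(v)v_x^3 .
\]
Since $|\chi''(z)|\le C\eps z^{-3/2}$ on $(0,R]$, Lemma \ref{lem:hardy} and \eqref{eq:bounds} show that on bounded time intervals
\[
\|\chi''(v)v_x^3\|_{L_{4/3}}\le C\eps\Bigl(\iint\frac{v_x^4}{v^2}\Bigr)^{3/4}\le C\eps^{1/4}.
\]
Moreover $|\Theta_n|\le v|v_{xx}|+Cv_x^2$, so that $\phi\Theta_n$ is bounded in $L_2(0,\infty;L_1)$. By Poincar\'e's inequality in $x$, the sequence $(\Theta_n)$ is bounded in $L_{4/3,\loc}(\{f>0\})$. Let $\Theta$ be the weak limit of a subsequence. From \eqref{eq:bn} we get
\[
s\rho\,\Theta_x=\bar b-\rho gP\qquad\text{in }\{f>0\}.
\]
For large $n$ the set $\{g=0\}\cap\supp\phi$ is contained in $\{g_n<\ell\}$. Thus \eqref{eq:small} gives $\iint_{\{g=0\}}\phi^2|\Theta|\le C\sqrt\ell$ for all $\ell>0$, that is, $\Theta=0$ almost everywhere on $\{g=0<f\}$. For almost every $t$, the function $\Theta(t,\cdot)$ is locally absolutely continuous, so its derivative vanishes almost everywhere on its zero set. This proves the claim.
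\end{proof}

\begin{lemma}\label{lem:Q}
We have $Q_n\to Q$ in $L_{2,\loc}(\{g>0\})$.
\end{lemma}

\begin{proof}
We write $[z]=z_n-z_j$ and let $n,j\to\infty$. The total flux $\mathcal{J}_n=K_n-\eps_nu_{n,x}$ satisfies $\mathcal{J}_n-J_n\to0$ in $L_2\times L_r$ on bounded time intervals. Let $0\le\phi\in C_c^\infty(\{g>0\})$. Testing the equation for $[h]$ with $(\phi[h]_x)_x$ gives
\[
\frac12\iint\phi_t[h]_x^2=\iint[\mathcal{J}_1+\mathcal{J}_2]\,\bigl(\phi[h]_{xxx}+2\phi_x[h]_{xx}+\phi_{xx}[h]_x\bigr).
\]
Near $\supp\phi$, the function $[h]$ tends to zero uniformly and $[h]_{xxx}$ is bounded in $L_{p+1}$. By interpolation, $[h]_x$ and $[h]_{xx}$ tend to zero in $L_{p+1}(\supp\phi)$. Hence
\begin{equation}\label{eq:Qconv}
\iint\phi\,[J_1+J_2]\,[Q]\longrightarrow0 .
\end{equation}

Suppose first that also $f>0$ on $\supp\phi$. The same argument for $[f]$, with $L_2$ in place of $L_{p+1}$, gives $\iint\phi[J_1][P-Q]\to0$. Adding \eqref{eq:Qconv} we find $\iint\phi[J]\cdot[\xi]\to0$. By Lemma \ref{lem:mono}, $(\xi_n)$ converges in $L_{2,\loc}(\{f>0\}\cap\{g>0\})$.

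For general $\phi$ we decompose
\[
J_{1,n}+J_{2,n}=X_n+B(U_n,Q_n),\qquad X_n=F_n\Bigl(\frac{F_n}3+\frac{G_n}2\Bigr)a_n,
\]
where $B(u,Q)=(\frac12f^2g+fg^2+\nu g^3)Q+c_pg^{p+2}\Phi(Q)$. For every $\ell>0$, the sequence $(X_n)$ converges in $L_2(\supp\phi\cap\{f\ge\ell\})$ by the first case. By \eqref{eq:flux}, its norm in $L_2(\supp\phi\cap\{f<\ell\})$ is at most $C\sqrt\ell$ for large $n$. Thus $[X]\to0$ in $L_2(\supp\phi)$. Furthermore, $B(U_n,Q_n)-B(u,Q_n)\to0$ in $L_r(\supp\phi)$. Now \eqref{eq:Qconv} yields
\[
\nu\iint\phi g^3[Q]^2\le\iint\phi\,\bigl(B(u,Q_n)-B(u,Q_j)\bigr)[Q]\longrightarrow0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weak}]
Property (i) of Definition \ref{def:weak} follows from \eqref{eq:weaklim}. Let $a,b$ be as defined there. By Lemma \ref{lem:b}, $(a_n,b_n)\rightharpoonup(a,b)$ in $L_{2,\loc}(\{f>0\})$. By Lemma \ref{lem:Q} and Vitali's theorem, $\psi(b_n)\to\psi(b)$ in $L_{1,\loc}(\{g>0\})$. For large $n$, \eqref{eq:flux} shows that the terms of \eqref{eq:J} with a factor $F_n$ are of order $\sqrt\ell$ in $L_1$ on $\{f<\ell\}$, and that $G_n^2\psi(b_n)$ is of order $\ell$ in $L_1$ on $\{g<\ell\}$, locally in time. Hence $J_n\to J$ in the sense of distributions, and (iii) follows from \eqref{eq:bounds}.

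The two summands of $d$ in \eqref{eq:d} are non-negative and convex in $(a,b)$. We apply weak lower semicontinuity to the first on compact subsets of $\{f>0\}$ and to the second on compact subsets of $\{g>0\}$. Exhausting these sets, we deduce (ii) from \eqref{eq:Deps}.
\end{proof}

\section{Long-time behaviour}\label{sec:long}

\subsection{Maximal time of existence}
By Theorems \ref{thm:local} and \ref{thm:unique}, each positive $u_0\in H^1$ generates a unique maximal positive classical solution $u$. We denote its lifetime by $\bar T$.

\begin{theorem}\label{thm:max}
Every weak solution with initial value $u_0$ coincides with $u$ on $[0,\bar T)$. If $\bar T<\infty$, then
\[
\lim_{t\nearrow\bar T}\ \min_{x\in\bar\Omega}\ \min\{f(t,x),g(t,x)\}=0 .
\]
\end{theorem}

\begin{proof}
By Theorem \ref{thm:unique}, a weak solution equals $u$ as long as it is positive. Being continuous, it cannot lose positivity before $\bar T$. In particular, if $\bar T<\infty$, Theorem \ref{thm:weak} shows that $u$ extends continuously to $[0,\bar T]\times\T$. Suppose that this extension is positive, and choose a non-degenerate flux that agrees with $J$ on a compact neighbourhood of its range in $(0,\infty)^2$. The global solution from Proposition \ref{prop:nondeg} with $\eps=0$ solves \eqref{P} as long as it stays in this neighbourhood. By Theorem \ref{thm:unique} and continuity it equals $u$ on $[0,\bar T]$ and stays in the neighbourhood for a while longer. This contradicts the maximality of $\bar T$.
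\end{proof}

\subsection{Steady states}\label{sec:steady}
From now on $f_*,g_*>0$. The only positive steady state with mean value $u_*$ is the flat film \cite[Corollary 5.3]{ABL}, but there are further weak ones. The parabola $q(x)=\frac32(1-x^2/L^2)$ has mean value one on $\Omega$, and $\int q_x^2=3/L$. Consider
\begin{equation}\label{eq:steady}
\begin{aligned}
u^{(1)}&=\bigl(f_*q,\ g_*-f_*(q-1)\bigr)&&\text{if }f_*<2g_*,\\
u^{(2)}&=\bigl(f_*-\rho g_*(q-1),\ g_*q\bigr)&&\text{if }2f_*>\rho g_*,\\
u^{(3)}&=q\,u_* .
\end{aligned}
\end{equation}
For $u^{(1)}$ the function $h$ is constant, and for $u^{(2)}$ the function $k$ is constant. In all three cases $a=b=0$, so these are stationary weak solutions with mean value $u_*$. Their energies are $\frac3{2L}sf_*^2$, $\frac3{2L}s\rho g_*^2$ and $E_2$, respectively.

\subsection{Behaviour below the first energy level}
The matrix $A_*=M(u_*)S$ is symmetric and positive definite with respect to the scalar product defined by $S$. We denote its smaller eigenvalue by $\lambda_-$ and set
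\[
\kappa=\lambda_-\Bigl(\frac\pi L\Bigr)^4 .
\]

\begin{theorem}[Stability with optimal level and rate]\label{thm:low}
Let $\theta\in(0,1)$, and let $u_0\in H^1(\Omega)^2$ have mean value $u_*$ and energy $E(u_0)\le\theta E_1$. Then $u_0$ is positive, $\bar T=\infty$, and, with $C=C(\theta,u_*)$,
\begin{align}
\|u(t)-u_*\|_{H^1}&\le Ce^{-\kappa t}\|u_0-u_*\|_{H^1},\qquad t\ge0,\label{eq:decay1}\\
\|u(t)-u_*\|_{C^4}+\|u_t(t)\|_{H^1}&\le Ce^{-\kappa t}\|u_0-u_*\|_{H^1},\qquad t\ge1.\label{eq:decay2}
\end{align}
There is a non-constant stationary weak solution with mean value $u_*$ and energy $E_1$. Moreover, there are smooth data arbitrarily close to $u_*$ for which $\inf_{t\ge0}e^{\kappa t}\|u(t)-u_*\|_{L_2}>0$.
\end{theorem}

\begin{proof}
\textsc{Decay. }
By Lemma \ref{lem:levels}, $u$ takes values in a compact subset of $(0,\infty)^2$ that depends only on $\theta$ and $u_*$. Hence $\bar T=\infty$ by Theorem \ref{thm:max}. We write $E=E(u(t))$ and use Poincar\'e's inequality $\int|u_{xxx}|_S^2\ge2(\pi/L)^4E$. As $M(u)$ is uniformly positive definite, we first get $E'=-D\le-cE$, so that $\int_0^\infty E^{1/2}dt\le C$. Since $|M(u)-M(u_*)|\le CE^{1/2}$, we also have
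\[
D\ge\int\xi\cdot M(u)\xi\ge\bigl(\lambda_--CE^{1/2}\bigr)_+\int|u_{xxx}|_S^2\ge\bigl(2\kappa-CE^{1/2}\bigr)E .
\]
Therefore $E\le Ce^{-2\kappa t}E(u_0)$, which is \eqref{eq:decay1}. Choose a non-degenerate flux that agrees with $J$ on the compact set above. By \eqref{eq:energy}, Lemma \ref{lem:levels} and Theorem \ref{thm:unique}, the solution of Proposition \ref{prop:nondeg} with $\eps=0$ and initial value $u(t-1)$ is $u(t-1+\cdot)$. Thus \eqref{eq:decay2} follows from \eqref{eq:smoothing}.

\step{Optimality}
The level $E_1$ is attained by $u^{(1)}$ if $f_*\le\sqrt\rho\,g_*$, and by $u^{(2)}$ otherwise. As for the rate, let $A_*e=\lambda_-e$ with $|e|_S=1$, and let $u_0=u_*+\tau e\cos(\pi x/L)$ with a small $\tau>0$. Put $y(t)=\int e\cdot Su\,\cos(\pi x/L)$ and $\Rcal=J-A_*u_{xxx}$. Integration by parts gives
\[
|y'+\kappa y|\le C\|\Rcal\|_{L_1}\le C\bigl(E^{1/2}D^{1/2}+D^{1/r}\bigr).
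\]
By H\"older's inequality and the energy identity, the integral of the right-hand side over $(j,j+1)$ is at most $CE(u(j))^{1/r}\le C\tau^{2/r}\exp(-2\kappa j/r)$. Since $2/r>1$, we may sum over $j$ and find $|\exp(\kappa t)y(t)-\tau L/2|\le C\tau^{2/r}$ for all $t\ge0$. The right-hand side is smaller than $\tau L/4$ if $\tau$ is small.
\end{proof}

For data in $H^4$ the estimate extends to $t=0$. This gives \cite[Theorem 5.4]{ABL} without the restriction $p\ge2$.

\begin{corollary}\label{cor:H4}
Let $u_0\in H^4(\Omega)^2$ satisfy the boundary conditions and have mean value $u_*$. If $\vartheta=\|u_0-u_*\|_{H^4}$ is sufficiently small, then $\|u(t)-u_*\|_{H^4}+\|u_t(t)\|_{L_2}\le Ce^{-\kappa t}\vartheta$ for all $t>0$.
\end{corollary}

\begin{proof}
In view of \eqref{eq:decay2}, it suffices to bound the left-hand side by $C\vartheta$. By \cite[Theorem 3.2]{ABL}, such data generate a positive local strong solution that is continuous up to $t=0$ with values in $H^\alpha$, $7/2<\alpha<4$. It equals $u$ by Theorem \ref{thm:unique}, so $u\in C([0,\infty);C^3)$.

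Suppose that $\|u-u_*\|_{C^3}\le\omega$ on $[0,T]$, and let $0<\tau<T$. We set $v=\int_0^x(u-\tilde u)\,dy$, where either $\tilde u=u_0$ and $t\le\tau$, or $\tilde u=u(\cdot+\tau)$ and $t\le T-\tau$. The flux $J$ is of class $C^1$ with $\partial_uJ(u_*,0)=0$ and $\partial_\xi J(u_*,0)=M(u_*)$. Hence
\[
v_t+A_*v_{xxxx}=\Rcal+\Rcal_0,\qquad\|\Rcal\|_{L_2}\le o(1)\,\|v_{xxxx}\|_{L_2}\quad\text{as }\omega\to0,
\]
with $\Rcal_0=-J(u_0,Su_{0,xxx})$ in the first case and $\Rcal_0=0$ in the second. We fix $\omega$ so small that $\Rcal$ can be absorbed in Lemma \ref{lem:linear}. The first case then gives $\|u(\tau)-u_0\|_{L_2}\le C\tau\vartheta$, and the second gives $\|u(t+\tau)-u(t)\|_{L_2}\le C\tau\vartheta$. Thus $\|J\|_{H^1}\le C\|u_t\|_{L_2}\le C\vartheta$ on $(0,T]$, and \eqref{eq:invert} yields $\|u-u_*\|_{H^4}\le C\vartheta$ with $C$ independent of $T$. For small $\vartheta$ this implies $\|u-u_*\|_{C^3}\le\omega/2$ on $[0,T]$. By continuity, the bounds hold for every $T$.
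\end{proof}

\subsection{Relaxation beyond rupture}\label{sec:entropy}
We come to the main result. Its hypotheses on $u_0$ are satisfied by all data that are positive on $\bar\Omega$. They also allow the upper fluid to cover only a part of the lower one initially.

\begin{theorem}[Relaxation]\label{thm:main}
Let $u_0\in H^1(\Omega)^2$ be non-negative with $\log f_0\in L_1(\Omega)$ and $g_0\not\equiv0$, and let $u$ be a limit solution.
\begin{itemize}
\item[(i)] For every $\eta_0>0$ there is a time $T$, depending only on $\eta_0$, $u_*$, $E(u_0)$ and $\|\log f_0\|_{L_1}$, with the following property. If $f+g\ge\eta_0$ on $[0,T]\times\bar\Omega$, then $u$ is positive and classical for $t>T$, and
\begin{equation}\label{eq:main}
\|u(t)-u_*\|_{C^4}+\|u_t(t)\|_{H^1}\le C(u_*)\,e^{-\kappa(t-T)},\qquad t\ge T+1 .
\end{equation}
In particular, this conclusion holds for some $T$ unless $\inf_{t,x}(f+g)=0$.
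\item[(ii)] If $E(u_0)<E_2$, then the conclusion of \textup{(i)} holds for some $T$ without any further assumption.
\end{itemize}
\end{theorem}

The proof rests on an entropy estimate for the approximations of Section \ref{sec:approx}. Let $0<\eta\le\frac12\min\{f_*,g_*\}$. We fix a smooth concave function $w$ on $[0,\infty)$ with $w(0)=0$ and $w=1$ on $[\eta,\infty)$. Then $\min\{z/\eta,1\}\le w(z)\le\min\{w'(0)z,1\}$. For $0<z\le R$ we define
\[
w_\eps(z)=w(z)\,\zeta\Bigl(\frac{z}{2\eps^2}\Bigr),\qquad W_\eps(z)=3\int_z^R(y-z)\frac{w_\eps(y)}{y^3}\,dy .
\]
Note that $\chi(z)=z$ wherever $w_\eps(z)\ne0$, and that
\begin{equation}\label{eq:W}
0\le W_\eps(z)\le C\log\frac Rz,\qquad0\le W_\eps''(z)=\frac{3w_\eps(z)}{z^3}\le\frac{C}{\eps^{4}} .
\end{equation}

\begin{proposition}[Entropy estimate]\label{prop:entropy}
There are constants $\Lambda,c>0$, depending only on $\eta$, $u_*$ and $R$, with the following property. If $3\eps^2\le\eta$, then
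\[
\frac{d}{dt}\Bigl(\int W_\eps(f^\eps)+\Lambda E(u^\eps)\Bigr)+cE(u^\eps)\le0
\]
at every time $t\in(0,1/\eps]$ at which $f^\eps+g^\eps\ge2\eta$ on $\T$.
\end{proposition}

\begin{proof}
We omit the superscript $\eps$ and write $E=E(u^\eps)$ and $D=D^\eps=-E'$. At each point at least one of $f,g$ is not smaller than $\eta$, and $\chi(z)=z$ on $[\eta,R]$. Hence \eqref{eq:d} gives
\begin{equation}\label{eq:control}
\int b^2+\int_{\{f<\eta\}}Q^2+\int_{\{g<\eta\}}P^2\le CD .
\end{equation}

\step{The entropy production}
By the equation for $f$,
\[
\frac{d}{dt}\int W_\eps(f)=\int w_\eps(f)f_xP+\frac32\int\frac{w_\eps(f)}{f}f_x\,b+\delta\int W_\eps''(f)f_xP-\eps\int W_\eps''(f)f_x^2 .
\]
The last term is non-positive. The second is at most $C\sqrt{ED}$ by \eqref{eq:control}. So is the third, by \eqref{eq:Deps}, \eqref{eq:W} and $\delta\le\eps^8$. Moreover $|w_\eps(g)Q|\le C|b|$, so that
\[
\Bigl|\int w_\eps(g)g_xQ\Bigr|\le C\sqrt{ED}.
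\]
We may therefore add this integral to the right-hand side without using the equation for $g$. Next we replace $w_\eps$ by $w$. The function $\beta=w-w_\eps$ satisfies $|\beta(z)|+z|\beta'(z)|\le C\eps^2$, and $f,g>0$ by Lemma \ref{lem:pos}. An integration by parts and Lemma \ref{lem:hardy} give
\[
\Bigl|\int\beta(f)f_xP\Bigr|+\Bigl|\int\beta(g)g_xQ\Bigr|\le C\eps^2\int|u_{xx}|^2\le CD .
\]
Altogether,
\begin{equation}\label{eq:production}
\frac{d}{dt}\int W_\eps(f)\le\int\bigl(w(f)f_xP+w(g)g_xQ\bigr)+C\sqrt{ED}+CD .
\end{equation}

\step{Decoupling of the layers}
We have $\int(f_xP+g_xQ)=-\int|u_{xx}|_S^2$. By \eqref{eq:PQ}, the integral on the right-hand side of \eqref{eq:production} thus equals
\begin{align*}
-\int|u_{xx}|_S^2&-s\int(1-w(f))f_xf_{xxx}-s\rho\int(1-w(g))g_xg_{xxx}\\
&-\int(1-w(f))f_xQ-\rho\int(1-w(g))g_xP .
\end{align*}
The integrands in the second line vanish outside $\{f<\eta\}$ and $\{g<\eta\}$, respectively. By \eqref{eq:control}, this line is at most $C\sqrt{ED}$. For $v\in\{f,g\}$ the concavity of $w$ gives
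\[
-\int(1-w(v))v_xv_{xxx}=\int(1-w(v))v_{xx}^2+\frac13\int w''(v)v_x^4\le\int(1-w(v))v_{xx}^2 .
\]
Consequently,
\begin{equation}\label{eq:production2}
\frac{d}{dt}\int W_\eps(f)+\int\Gamma\le C\sqrt{ED}+CD,
\end{equation}
where $\Gamma=|u_{xx}|_S^2-s(1-w(f))f_{xx}^2-s\rho(1-w(g))g_{xx}^2$.

\step{Coercivity}
The sets $\{f<\eta\}$ and $\{g<\eta\}$ are disjoint. The two expressions for $|\cdot|_S^2$ in \eqref{eq:S} therefore show that
\[
\Gamma=\begin{cases}
sw(f)f_{xx}^2+\sigma h_{xx}^2&\text{where }f<\eta,\\
s\rho\,w(g)g_{xx}^2+k_{xx}^2/(s+\sigma)&\text{where }g<\eta,\\
|u_{xx}|_S^2&\text{elsewhere.}
\end{cases}
\]
In the same way $u\cdot Su_{xx}=sff_{xx}+\sigma hh_{xx}=s\rho gg_{xx}+kk_{xx}/(s+\sigma)$. Since $z^2\le\eta^2w(z)$ on $[0,\eta]$ and $f,g\le R$, we have $|u\cdot Su_{xx}|\le C\sqrt\Gamma$ everywhere. Hence
\[
2E=-\int u\cdot Su_{xx}\le C\Bigl(\int\Gamma\Bigr)^{1/2}.
\]
If $E\ge E_1/4$, this gives $\int\Gamma\ge cE$. If $E\le E_1/4$, then Lemma \ref{lem:levels} gives $f\ge f_*/2\ge\eta$ and $g\ge g_*/2\ge\eta$. In this case $\Gamma=|u_{xx}|_S^2$, and $\int\Gamma\ge cE$ by Poincar\'e's inequality. We insert this bound into \eqref{eq:production2} and apply Young's inequality to $\sqrt{ED}$. As $D=-E'$, the assertion follows.
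\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) Put $\eta=\min\{\eta_0/3,f_*/2,g_*/2\}$ and suppose that $f+g\ge\eta_0$ on $[0,T]\times\T$, where $T$ is yet to be chosen. Let $u_n\to u$ be the approximating sequence. For large $n$ we have $3\eps_n^2\le\eta$, $T\le1/\eps_n$, and $f_n+g_n\ge2\eta$ on $[0,T]\times\T$. We integrate the inequality of Proposition \ref{prop:entropy}. Since the energy of $u_n$ is non-increasing and $f_n(0)\ge f_0$, we obtain from \eqref{eq:W}
\[
TE(u_n(T))\le\int_0^TE(u_n)\,dt\le C\Bigl(E(u_0)+\int\log\frac{R}{f_0}\Bigr)=:C_0 .
\]
The constant $C_0$ does not depend on $T$ or $n$, and we choose $T=4C_0/E_1$. Then $E(u_n(t))\le E_1/4$ for all $t\ge T$, and by lower semicontinuity the same is true for $u$. By Lemma \ref{lem:levels}, $u$ is positive on $[T,\infty)\times\T$. According to Theorems \ref{thm:weak} and \ref{thm:unique}, it coincides there with the classical solution that starts from $u(T)$. Theorem \ref{thm:low} with $\theta=1/4$ yields \eqref{eq:main}.

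(ii) We have $E(u(t))\le E(u_0)<E_2$ for all $t$. Lemma \ref{lem:levels} provides a positive lower bound for $f+g$ on $[0,\infty)\times\T$, and (i) applies.
\end{proof}

\begin{remark}
Theorem \ref{thm:main} is false for general weak solutions, and so it cannot be derived from the energy inequality alone. Indeed, the steady states $u^{(1)}$ and $u^{(2)}$ in \eqref{eq:steady} satisfy the hypotheses of part (ii). Each of them is thus the initial value of a stationary weak solution and of a limit solution that converges to the flat film. In particular, the positivity assumption in Theorem \ref{thm:unique} cannot be dropped.
\end{remark}

\begin{remark}\label{rem:open}
The state $u^{(3)}$ shows that $E_2$ is the largest level below which the energy bounds the total height from below. If both layers are thin at the same place, then \eqref{eq:control} fails, and the coupling terms in the entropy production have the same scaling as $\Gamma$. We do not know whether positive data with $E(u_0)\ge E_2$ can lead to $\inf(f+g)=0$, nor whether the limit solutions converge to $u_*$ in that event.
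\end{remark}

\appendix
\section{Auxiliary results}

\begin{lemma}\label{lem:mono}
Every non-degenerate flux satisfies
\[
\bigl(K(u,\xi)-K(\tilde u,\tilde\xi)\bigr)\cdot(\xi-\tilde\xi)\ge c|\xi-\tilde\xi|^2-C|u-\tilde u|^2\,\Psi(\tilde u,\tilde\xi).
\]
In particular, the same holds for $J$, with $d$ in place of $\Psi$, if $u$ and $\tilde u$ lie in a fixed compact subset of $(0,\infty)^2$.
\end{lemma}

\begin{proof}
From the identity
\[
2\bigl(\Phi(y)-\Phi(z)\bigr)(y-z)=\bigl(|y|^{p-1}+|z|^{p-1}\bigr)(y-z)^2+\bigl(|y|^{p-1}-|z|^{p-1}\bigr)(y^2-z^2)
\]
we get $(K(u,\xi)-K(u,\tilde\xi))\cdot(\xi-\tilde\xi)\ge c_0|\xi-\tilde\xi|^2+\frac{c_0}2|\tilde Q|^{p-1}|Q-\tilde Q|^2$. On the other hand,
\[
\bigl|\bigl(K(u,\tilde\xi)-K(\tilde u,\tilde\xi)\bigr)\cdot(\xi-\tilde\xi)\bigr|\le C|u-\tilde u|\Bigl(|\tilde\xi|\,|\xi-\tilde\xi|+|\tilde Q|^{\frac{p+1}2}\,|\tilde Q|^{\frac{p-1}2}|Q-\tilde Q|\Bigr).
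\]
It remains to apply Young's inequality.
\end{proof}

\begin{lemma}\label{lem:compact}
Let $(v_n)$ be bounded in $L_\infty(0,T;H^1)$, and let $\partial_tv_n=\partial_xj_n$ or $\partial_tv_n=\Pi_n\partial_xj_n$ with $(j_n)$ bounded in $L_r((0,T)\times\T)$. Then $(v_n)$ is relatively compact in $C([0,T]\times\T)$.
\end{lemma}

\begin{proof}
Each Fourier coefficient of $v_n$ is bounded in $W^1_r(0,T)$, which embeds compactly into $C([0,T])$. The modes of order larger than $l$ contribute at most $Cl^{-1/2}\|v_n(t)\|_{H^1}$ to the supremum norm.
\end{proof}

\begin{lemma}\label{lem:hardy}
If $v\in C^2(\T)$ is positive, then $\int v_x^4/v^2\le9\int v_{xx}^2$. If in addition $\beta\in C^1$ satisfies $|\beta(z)|+z|\beta'(z)|\le\vartheta$ on the range of $v$, then $\|(\beta(v)v_x)_x\|_{L_2}\le4\vartheta\|v_{xx}\|_{L_2}$.
\end{lemma}

\begin{proof}
The first claim follows from $\int v_x^4/v^2=3\int v_x^2v_{xx}/v$ and the Cauchy--Schwarz inequality. For the second, note that $|(\beta(v)v_x)_x|\le\vartheta(|v_{xx}|+v_x^2/v)$.
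\end{proof}

The last lemma is an elementary case of maximal regularity with time weights, cf.\ \cite{PS}.

\begin{lemma}\label{lem:linear}
Let $v\in C([0,T];H^4)$ be odd in $x$ and solve $v_t+A_*v_{xxxx}=\Rcal+\Rcal_0$, where $\Rcal\in L_2((0,T)\times\T)$ and $\Rcal_0\in H^1$ are odd and $\Rcal_0$ is independent of $t$. Then, with $C$ independent of $T$,
\[
\sup_{[0,T]}\|v_x\|_{L_2}^2+\int_0^Tt^{1/2}\|v_{xxxx}\|_{L_2}^2dt\le C\Bigl(\|v_x(0)\|_{L_2}^2+T^2\|\Rcal_0\|_{H^1}^2+\int_0^Tt^{1/2}\|\Rcal\|_{L_2}^2dt\Bigr).
\]
\end{lemma}

\begin{proof}
We expand into sine modes and eigenvectors of $A_*$. It then suffices to show for $y'+\lambda y=z+z_0$, with $\lambda>0$ and constant $z_0$, that
\[
\lambda^{1/2}\sup y^2+\lambda^2\int_0^Tt^{1/2}y^2dt\le C\Bigl(\lambda^{1/2}y(0)^2+\lambda^{1/2}T^2z_0^2+\int_0^Tt^{1/2}z^2dt\Bigr).
\]
By scaling we may take $\lambda=1$. The contributions $e^{-t}y(0)$ and $(1-e^{-t})z_0$ to $y$ are estimated directly. By the Cauchy--Schwarz inequality, the square of the contribution of $z$ is at most
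\[
\int_0^te^{\tau-t}\tau^{-1/2}d\tau\int_0^te^{\tau-t}\tau^{1/2}z^2d\tau\le C\min\{1,t^{-1/2}\}\int_0^te^{\tau-t}\tau^{1/2}z^2d\tau,
\]
and Fubini's theorem gives the claim.
\end{proof}

\bigskip
\noindent\textsc{MSC (2020):} 76A05, 76A20, 35B40, 35D30, 35K41, 35K65.

\medskip
\noindent\textsc{Keywords:} Ellis fluid, two-phase thin film, global weak solution, entropy estimate, rupture, exponential convergence

\end{document}
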